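# A short proof of the weakly quasiconformal parametrization of metric discs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Meier–Wenger and Ntalampekos–Romney that a metric disc of finite area has a weakly quasiconformal parametrization with the optimal constant $4/\pi$. The metric need not be geodesic. The new step is elementary: repeated cuts along short arcs divide the disc into small pieces whose squared perimeters add up to at most $500$ times its area. We replace each piece by a Euclidean square and finish with classical tools.

## 1. Introduction

Let $D$ be the open unit disc. The modulus of a family $\Gamma$ of curves in a metric space is
$$\operatorname{mod}\Gamma=\inf\int\rho^2\,d\mathcal H^2 .$$
The infimum is over all Borel functions $\rho\ge0$ that are *admissible*, meaning that $\int_\gamma\rho\ge1$ for every locally rectifiable $\gamma\in\Gamma$. The measure $\mathcal H^2$ is defined using sums $\sum\frac\pi4(\operatorname{diam}E_i)^2$. A continuous map is *monotone* if the preimage of each point is connected.

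**Theorem A.** *Let $(X,d)$ be a metric space homeomorphic to $\overline D$ with $\mathcal H^2(X)<\infty$. Then there is a continuous monotone surjection $u\colon\overline D\to X$ such that*
$$\operatorname{mod}\Gamma\le\frac4\pi\operatorname{mod}(u\circ\Gamma)$$
*for every family $\Gamma$ of curves in $\overline D$.*

The main theorem of Meier and Wenger [MW, Theorem 1.1] is this conclusion for $X=\overline\Omega$, where $\Omega$ is a Jordan domain of finite boundary length in a locally geodesic metric plane of locally finite $\mathcal H^2$-measure. It is a special case of Theorem A. Indeed, $\overline\Omega$ with the restricted metric is a closed disc of finite measure, and a family of curves in $\overline\Omega$ has the same modulus there as in the ambient space.

### Previous results

Bonk and Kleiner [BK] and Rajala [Ra] obtained homeomorphic parametrizations under additional hypotheses. The constant $4/\pi$ is optimal [Ra, Example 2.2]. The known approaches to Theorem A are as follows.

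* Meier and Wenger [MW] construct a Sobolev disc using Nagata dimension, injective hulls and Lipschitz extension theorems. They then use the Lytchak–Wenger solution of Plateau's problem [LW], prove that energy minimizers are continuous, and invoke a theorem that continuous minimizers are monotone.
* Ntalampekos and Romney [NR1] independently proved Theorem A for length metrics. They approximate $X$ by polyhedral surfaces, using the Creutz–Romney theorem on geodesic triangulations [CR], bi-Lipschitz embeddings of metric triangles, and polyhedral fillings of these triangles.
* In [NR2] they removed the length assumption by adapting the triangulation and the area estimates to an induced length metric that may take infinite values. This is the strongest previous result. It contains Theorem A and also treats surfaces of other topological types.
* Meier, Vikman and Wenger [MVW] prove a monotone Sobolev extension theorem and use it to uniformize compact surfaces by minimizing energy among monotone maps.

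### What is new

The statement of Theorem A is known; our contribution is the proof. The main difficulty is to turn the bound on $\mathcal H^2(X)$ into a bound on the energy of some parametrization. We do this by the following result, whose terms are defined in Section 3.

**Theorem B.** *Let $X$ be as in Theorem A, and suppose that its boundary has finite length $\ell(\partial X)$. For every $\varepsilon>0$ there is a subdivision of $X$ into finitely many cells $V$ of diameter less than $\varepsilon$ such that*
$$\sum_V\ell(\partial V)^2\le500\,\mathcal H^2(X).$$

The proof is a contraction argument. One round of cuts takes the sum of squared perimeters from $Q$ to at most $\frac78Q+60\mathcal H^2(X)$.

The cells need not be convex or have geodesic sides. Since their squared perimeters are controlled, each can simply be replaced by a square of the same perimeter. This removes the need for geodesic triangulations, embeddings and fillings of triangles, dimension theory, injective hulls, and the theory of Plateau's problem. Our approximating maps are homeomorphisms onto $X$ itself, so there are no Gromov–Hausdorff limits, and no regularity theory for minimizers is needed. We use no earlier theorem about metric surfaces.

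Several ideas are borrowed. Cutting a Riemannian or simplicial disc by Besicovitch's inequality, and using the convexity of $t^2$, appears in Papasoglu's work on isoperimetric inequalities [P]; see also [LNR]. The scheme of uniformizing polyhedral approximations is from [NR1]. Minimizing energy among limits of homeomorphisms appears in [MW, Section 6] and [MVW]. The argument for the constant $4/\pi$ adapts ideas from [LW], [Ra] and [Ro].

Sections 3–6 prove Theorem A when $\ell(\partial X)<\infty$, which already gives the full Meier–Wenger theorem. Section 7 removes this assumption.

## 2. Classical tools

For a seminorm $s$ on $\mathbb R^2$, put $\|s\|=\max_{|v|=1}s(v)$. Put $J(s)=\pi/|\{s\le1\}|$ if $s$ is a norm and $J(s)=0$ otherwise, where $|\cdot|$ denotes Lebesgue measure. "Almost every curve" means every locally rectifiable curve outside a family of modulus zero. We use the convention $0\cdot\infty=0$.

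Besides basic facts about real-valued Sobolev functions, we use the following.

**(T1) Plane topology.** We use the Jordan–Schoenflies theorem, and the fact that a path with distinct endpoints contains an arc, of no greater length, joining them. In a square, every path from left to right meets every path from bottom to top. We also use the Poincaré–Miranda theorem: if $f_1,f_2$ are continuous on $[0,1]^2$, with $f_i\le0$ on $\{x_i=0\}$ and $f_i\ge0$ on $\{x_i=1\}$, then they have a common zero.

**(T2) Uniformization.** A closed disc $S$ glued from finitely many Euclidean polygons, by isometries of boundary segments, is a bordered Riemann surface. The chart at a vertex of total angle $\theta$ is $z^{2\pi/\theta}$ in the interior and $z^{\pi/\theta}$ on the boundary. By the uniformization theorem there is a conformal homeomorphism $h\colon\overline D\to S$. Its length distortion $|h'|$ is continuous off a finite set, and $\int_D|h'|^2=\operatorname{Area}(S)$.

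**(T3) Measurable Riemann mapping theorem** [AIM]. Every measurable $\mu$ on $D$ with $\|\mu\|_\infty<1$ is the Beltrami coefficient of a quasiconformal map $\psi\colon D\to D$, which extends to a homeomorphism of $\overline D$. Such maps and their inverses preserve null sets and satisfy the change of variables formula. Composition with them preserves $C(\overline D)\cap W^{1,2}(D)$, and the chain rule holds almost everywhere.

**(T4) Exceptional curves** [HKST]. A family of curves in $\overline D$ has modulus zero if and only if some nonnegative Borel function in $L^2$ has infinite integral over each of its locally rectifiable members. The nonconstant curves through a given point form such a family. If $f\in C(\overline D)\cap W^{1,2}(D)$, then for almost every curve in $\overline D$,
$$|f(a)-f(b)|\le\int_{\gamma'}|\nabla f|$$
on every compact subcurve $\gamma'$, with endpoints $a,b$. This is Fuglede's lemma, applied to smooth functions converging to $f$ uniformly and in $W^{1,2}$.

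**(T5) Area formula** ([K]; [AK, Theorems 3.5 and 5.1]). Let $F=(F_j)\colon\mathbb R^2\to\ell^\infty$ be Lipschitz, and put $s_z(v)=\sup_j|\nabla F_j(z)\cdot v|$. For every Borel function $\theta\ge0$,
$$\int\theta(z)J(s_z)\,dz=\int\sum_{z\in F^{-1}(y)}\theta(z)\,d\mathcal H^2(y).$$

**(T6) John's ellipse** [B, Lecture 6]. Every origin-symmetric convex body $K\subset\mathbb R^2$ contains an origin-centred ellipse of area at least $\frac\pi4|K|$.

## 3. Proof of Theorem B

A *cell* is a subset $V\subset X$ homeomorphic to $\overline D$. We write $\partial V$ for its boundary circle and call $V\setminus\partial V$ its interior. A *cross-cut* of $V$ is an arc in $V$ that meets $\partial V$ exactly in its two endpoints. It splits $V$ into two cells.

Suppose that $\ell(\partial V)<\infty$. A *subdivision* of $V$ is a family of cells obtained from $\{V\}$ by finitely many steps, each of which splits one cell along a rectifiable cross-cut. Its *skeleton* $G$ is the finite graph formed by $\partial V$ and the cuts. By induction, the components of $V\setminus G$ are the interiors of the cells $W$, and
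$$\sum_W\ell(\partial W)=\ell(\partial V)+2\,(\text{total length of the cuts}),\qquad \sum_W\mathcal H^2(W)=\mathcal H^2(V).\tag{1}$$
The second identity holds because rectifiable curves are $\mathcal H^2$-null.

We begin with Besicovitch's inequality. The usual proof (compare [NR1, Theorem 2.1]) works for arbitrary metrics if paths are replaced by chains.

**Lemma 1.** *Let the boundary of a cell $V$ be divided into four consecutive closed arcs $A,B,A',B'$. Then $V$ contains rectifiable arcs $\alpha$ from $A$ to $A'$ and $\beta$ from $B$ to $B'$ with*
$$\ell(\alpha)\,\ell(\beta)\le\frac4\pi\mathcal H^2(V).$$
*In particular, $\mathcal H^2(V)>0$.*

*Proof.* A $\delta$-chain is a finite sequence in $V$ whose consecutive distances are at most $\delta$. Its length is the sum of these distances. Let $f_1(x)$ and $f_2(x)$ be the infimal lengths of $\delta$-chains to $x$ from $A$ and from $B$, respectively. They are finite because $V$ is connected, and
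$$|f_i(x)-f_i(y)|\le d(x,y)\quad\text{whenever }d(x,y)\le\delta .$$

Put $a_\delta=\min_{A'}f_1$ and $b_\delta=\min_{B'}f_2$. By Poincaré–Miranda, the image of $(f_1,f_2)$ contains $[0,a_\delta]\times[0,b_\delta]$. A set of diameter $r\le\delta$ is mapped into a square of side $r$. Hence $a_\delta b_\delta\le\frac4\pi\mathcal H^2(V)$.

The numbers $a_\delta,b_\delta$ are positive and do not decrease as $\delta\downarrow0$. They therefore have finite limits $a,b$, with $ab\le\frac4\pi\mathcal H^2(V)$.

Embed $V$ isometrically in a Banach space, and turn almost shortest $\delta$-chains from $A$ to $A'$ into polygonal paths of constant speed. These paths lie within distance $\delta$ of $V$, in its compact closed convex hull. By Arzelà–Ascoli, they subconverge as $\delta\to0$ to a path in $V$ from $A$ to $A'$ of length at most $a$. This path contains the required arc $\alpha$. The same argument gives $\beta$. ∎

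Such an arc may meet a skeleton infinitely often. The next lemma shows that finitely many cuts suffice nonetheless.

**Lemma 2.** *Suppose a subdivision of $V$ is given. Let $\alpha\subset V$ be a rectifiable arc with endpoints on $\partial V$, and let $U\supset\alpha$ be open in $V$. After finitely many further cuts along non-overlapping subarcs of $\alpha$, the skeleton contains a path in $U$ joining the endpoints of $\alpha$.*

*Proof.* Let $G$ be the given skeleton. The components of $G\cap U$ are path connected and open in $G$. Thus the compact set $\alpha\cap G$ meets only finitely many of them, and meets each in a compact set.

Start at the initial point of $\alpha$. Move within the current component to the last point $p$ of $\alpha$ in that component. If $p$ is the terminal point of $\alpha$, stop. Otherwise, by compactness, there is a first point $q$ of $\alpha$ after $p$ that lies in another component. The subarc from $p$ to $q$ meets $G$ and the earlier cuts only at its endpoints, so it is a cross-cut of a cell. Cut along it and continue from $q$.

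No component is visited twice, so the process ends. ∎

**Lemma 3.** *Every cell $V$ with $\ell(\partial V)<\infty$ has a subdivision satisfying*
$$\sum_W\ell(\partial W)^2\le\frac78\,\ell(\partial V)^2+60\,\mathcal H^2(V).$$

*Proof.* Put $L=\ell(\partial V)$, and divide $\partial V$ into consecutive arcs $A,B,A',B'$ of length $L/4$. By Lemma 1, after relabelling, there is an arc $\alpha$ from $A$ to $A'$ whose length $\lambda>0$ satisfies $\lambda^2\le\frac4\pi\mathcal H^2(V)$. Since $\mathcal H^1(\alpha\cap\partial V)\le\lambda$ and $L<\infty$, some open neighbourhood $U$ of $\alpha$ satisfies $\mathcal H^1(U\cap\partial V)\le2\lambda$.

Apply Lemma 2 to the trivial subdivision $\{V\}$. The new skeleton contains a path $\sigma\subset U$ from $A$ to $A'$. No cell $W$ meets both $B\setminus U$ and $B'\setminus U$. Otherwise an arc through the interior of $W$ would join $B$ to $B'$ and miss $\sigma$, contradicting (T1).

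So $\partial W$ lies in $\partial V\cup\alpha$ and omits a subset of $\partial V$ of length at least $L/4-2\lambda$. Therefore
$$\ell(\partial W)\le\tfrac34L+3\lambda .$$
By (1), we also have $\sum_W\ell(\partial W)\le L+2\lambda$. Consequently
$$\sum_W\ell(\partial W)^2\le\left(\tfrac34L+3\lambda\right)(L+2\lambda)=\tfrac34L^2+\tfrac92L\lambda+6\lambda^2\le\tfrac78L^2+\tfrac{93}2\lambda^2,$$
where we used $\frac92L\lambda\le\frac18L^2+\frac{81}2\lambda^2$. Finally, $\frac{93}2\cdot\frac4\pi<60$. ∎

*Proof of Theorem B.* We first make the cells small. Identify $X$ topologically with $[0,1]^2$ and fix $n$. For $1\le k\le n$, the strip $(\frac{k-1}n,\frac kn)\times[0,1]$ contains a rectifiable arc from bottom to top, by Lemma 1 applied to a narrower closed strip. Likewise, each corresponding horizontal strip contains a rectifiable arc from left to right. Repeated use of Lemma 2 gives a subdivision whose skeleton contains such a path in each of these $2n$ strips.

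The interior of a cell is path connected and misses these paths. By (T1), it cannot contain points on both sides of a strip. Each cell thus lies in a coordinate square of side $2/n$. For large $n$, uniform continuity shows that all cells have $d$-diameter less than $\varepsilon$.

Now apply Lemma 3 to every cell, and repeat. Let $Q_k$ be the sum of squared perimeters after $k$ rounds. Then $Q_0<\infty$, and (1) gives
$$Q_{k+1}\le\tfrac78Q_k+60\,\mathcal H^2(X).$$
Hence $Q_k\le(\frac78)^kQ_0+480\,\mathcal H^2(X)$. Since $\mathcal H^2(X)>0$, this is at most $500\,\mathcal H^2(X)$ for large $k$. ∎

## 4. Replacing cells by squares

Call a Borel function $g\ge0$ an *$\varepsilon$-gradient* of a map $h\colon\overline D\to X$ if
$$\operatorname{diam}h(\gamma)\le\int_\gamma g+\varepsilon$$
for almost every curve $\gamma$ in $\overline D$. If a second map is uniformly within distance $\eta$ of $h$, then $g$ is an $(\varepsilon+2\eta)$-gradient of that map.

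**Proposition 4.** *Suppose that $\ell(\partial X)<\infty$. For every $\varepsilon>0$ there is a homeomorphism $h\colon\overline D\to X$ with an $\varepsilon$-gradient $g$ such that $\int_Dg^2\le125\,\mathcal H^2(X)$.*

*Proof.* Take a subdivision from Theorem B with cells of diameter less than $\varepsilon/2$. Identify each cell $V$ with a Euclidean square of perimeter $\ell(\partial V)$, by a homeomorphism that preserves arc length on the boundary. This gives $X$ the structure of a polyhedral disc $S$, with
$$\operatorname{Area}(S)=\frac1{16}\sum_V\ell(\partial V)^2\le\frac{125}4\mathcal H^2(X).$$
We claim that its length metric $d_S$ satisfies
$$d\le2d_S+\varepsilon.\tag{2}$$

The distance $d_S(x,y)$ is the infimal length of a chain of straight segments from $x$ to $y$, each lying in one square. By merging consecutive segments in the same square, we may assume that all intermediate endpoints lie on the skeleton. The first and last segments each join points at $d$-distance less than $\varepsilon/2$. Every other segment joins two boundary points of a square. If it has length $t$, these points are joined along the boundary of the square by an arc of length at most $2t$, so their $d$-distance is at most $2t$. Summing proves (2).

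Let $h\colon\overline D\to S$ be the conformal homeomorphism from (T2), viewed as a map onto $X$. If $\gamma$ avoids the finite exceptional set, then $h\circ\gamma$ has $d_S$-length $\int_\gamma|h'|$. By (2) and (T4), the function $g=2|h'|$ is an $\varepsilon$-gradient of $h$. It satisfies $\int_D g^2=4\operatorname{Area}(S)$. ∎

## 5. Limits of homeomorphisms

Fix a dense sequence $(x_j)$ in $X$. Then $x\mapsto(d(x,x_j))_j$ embeds $X$ isometrically in $\ell^\infty$. For $u\colon\overline D\to X$, write $u_j=d(u(\cdot),x_j)$.

Let $\mathcal M$ be the set of uniform limits $u$ of homeomorphisms $\overline D\to X$ such that every $u_j$ belongs to $W^{1,2}(D)$ and
$$g_u:=\sup_j|\nabla u_j|\in L^2(D).$$
We choose Borel representatives of the gradients. For $u\in\mathcal M$, put
$$E(u)=\int_Dg_u^2,\qquad s_z(v)=\sup_j|\nabla u_j(z)\cdot v|.$$
For almost every $z$, the function $s_z$ is a seminorm with $\|s_z\|=g_u(z)$.

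Apply (T4) to all the $u_j$. For almost every curve $\gamma$, parametrized by arc length, the curve $u\circ\gamma$ is then locally absolutely continuous with speed at most $g_u\circ\gamma$. Hence $g_u$ is a $0$-gradient of $u$, and for these curves
$$\int_{u\circ\gamma}\rho\le\int_\gamma(\rho\circ u)\,g_u\qquad\text{for all Borel }\rho\colon X\to[0,\infty].\tag{3}$$

The next lemma is the classical Courant–Lebesgue argument with an additive error.

**Lemma 5.** *Let $h_n\colon\overline D\to X$ be homeomorphisms with $\varepsilon_n$-gradients $g_n$. Suppose that $\varepsilon_n\to0$ and $\limsup\int_D g_n^2\le M<\infty$. Then there is $u\in\mathcal M$ with $E(u)\le M$.*

*Proof.* **Normalization.** Let $p_1,p_2,p_3$ be the cube roots of unity, and fix distinct points $q_1,q_2,q_3\in\partial X$. Precompose $h_n$ with a conformal or anticonformal automorphism $m_n$ of $\overline D$ to arrange that $h_n(p_i)=q_i$. This replaces $g_n$ by $(g_n\circ m_n)|m_n'|$, which has the same $L^2$ norm. We may assume that $\int g_n^2\le M+1$ for all $n$.

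**Equicontinuity.** Let $0<\eta<\min_{i\ne j}d(q_i,q_j)$. There is $\tau>0$ such that every Jordan curve in $X$ of diameter less than $\tau$ bounds a cell of diameter less than $\eta$, and every cross-cut of $X$ of diameter less than $\tau$ cuts off such a cell. This holds in the Euclidean disc and transfers to $X$ by uniform continuity.

Choose $0<\delta<1/4$ with $(\tau/2)^2\log(1/\delta)>4\pi(M+1)$. For $z\in\overline D$, let $C_r=\{w\in\overline D:|w-z|=r\}$. By Cauchy–Schwarz,
$$\int_\delta^{\sqrt\delta}\Big(\int_{C_r}g_n\Big)^2\frac{dr}{2\pi r}\le M+1 .$$
Thus $\int_{C_r}g_n<\tau/2$ for a set of $r\in(\delta,\sqrt\delta)$ of positive measure. By (T4) and Fubini, almost none of these curves is exceptional. If $\varepsilon_n<\tau/2$, we therefore find such an $r$ with $\operatorname{diam}h_n(C_r)<\tau$.

If $C_r$ is a full circle, then $h_n(\overline B(z,r))$ has diameter less than $\eta$. Otherwise $C_r$ is a cross-cut, and the image of one of its two sides has diameter less than $\eta$. This must be the side containing $z$, since the other side contains two of the $p_i$. In both cases,
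$$\operatorname{diam}h_n\big(\overline D\cap B(z,\delta)\big)<\eta .$$
This holds for all $z$ whenever $\varepsilon_n<\tau/2$, so the sequence is equicontinuous.

**The limit.** After passing to a subsequence, $h_n\to u$ uniformly and $g_n\to g$ weakly in $L^2$, where $\int g^2\le M$. Fix a unit vector $e$ and $t>0$. By (T4) and Fubini, for almost every $z$ with $z,z+te\in D$,
$$d\big(h_n(z),h_n(z+te)\big)\le\int_0^tg_n(z+re)\,dr+\varepsilon_n .$$
As functions of $z$, the left side converges uniformly and the right side converges weakly. Hence, for all $j$ and almost every such $z$,
$$\frac{|u_j(z+te)-u_j(z)|}t\le\frac1t\int_0^tg(z+re)\,dr .$$
With $g$ extended by zero, the right side tends to $g$ in $L^2$ as $t\to0$. So $u_j\in W^{1,2}(D)$ and $|\nabla u_j\cdot e|\le g$ almost everywhere. Using a countable dense set of directions $e$, we get $g_u\le g$ almost everywhere. ∎

**Lemma 6.** *Every $u\in\mathcal M$ is a continuous monotone surjection, and for every Borel function $\varphi\colon X\to[0,\infty]$,*
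$$\int_D\varphi(u(z))\,J(s_z)\,dz\le\int_X\varphi\,d\mathcal H^2.\tag{4}$$

*Proof.* For the first assertion, identify $X$ topologically with $\overline D$ and use Euclidean balls relative to $\overline D$. Let $h_n$ be homeomorphisms with $|h_n-u|\le r_n\to0$. For $x\in X$, the set $K_n=h_n^{-1}(\overline B(x,r_n))$ is nonempty and connected, and
$$u^{-1}(x)\subset K_n\subset u^{-1}(\overline B(x,2r_n)).$$
By compactness, every open set containing $u^{-1}(x)$ contains $K_n$ for large $n$. Hence $u^{-1}(x)$ is nonempty and connected.

Next, almost every horizontal or vertical chord of $\overline D$ has rectifiable image under $u$. Choose countably many such chords, dense in each of the two directions. A connected set with more than one point meets one of them. Their images are $\mathcal H^2$-null, so $u^{-1}(x)$ is a single point for $\mathcal H^2$-almost every $x$.

Let $g^*$ be the Hardy–Littlewood maximal function of $g_u$, extended by zero. The standard pointwise estimate
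$$|u_j(z)-u_j(w)|\le C|z-w|\big(g^*(z)+g^*(w)\big)$$
holds for all $j$ and all $z,w\in D$ outside a null set. Thus $D$ is, up to a null set, an increasing union of Borel sets $A_k$ on which $u$ is Lipschitz.

Extend $u|_{A_k}$ coordinatewise to a Lipschitz map $F\colon\mathbb R^2\to\ell^\infty$. Then $\nabla F_j=\nabla u_j$ almost everywhere on $A_k$. Apply (T5) with $\theta=(\varphi\circ u)\chi_{A_k}$. Since almost every fibre of $u$ is a point, this gives (4) with $A_k$ in place of $D$. Now let $k\to\infty$. ∎

## 6. Proof of Theorem A for finite boundary length

**A minimizer exists.** Proposition 4 and Lemma 5 show that $\mathcal M\ne\emptyset$. Choose $u^n\in\mathcal M$ with $E(u^n)\to\inf_{\mathcal M}E$, and homeomorphisms $h_n$ uniformly within $1/n$ of $u^n$. Then $g_{u^n}$ is a $(2/n)$-gradient of $h_n$. A second application of Lemma 5 gives a minimizer $u$ of $E$ in $\mathcal M$.

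**The distortion bound.** We claim that
$$g_u(z)^2\le\frac4\pi J(s_z)\qquad\text{for almost every }z.\tag{5}$$

First, every seminorm $s$ satisfies
$$\inf_{T\in SL_2(\mathbb R)}\|s\circ T\|^2\le\frac4\pi J(s).\tag{6}$$
If $s$ is degenerate, it is the absolute value of a linear form, and the infimum is $0$. If $s$ is a norm with unit ball $K$, write the ellipse from (T6) as $T(r\overline D)$ with $\det T=1$. Then $r^2\ge|K|/4$, so $\|s\circ T\|^2\le r^{-2}\le4/|K|=\frac4\pi J(s)$.

Suppose that (5) fails on a set of positive measure. The infimum in (6) can be taken over a fixed countable dense subset of $SL_2(\mathbb R)$. So there are a single matrix $T$ and a Borel set $P\subset D$ of positive measure such that
$$\|s_z\circ T\|<\|s_z\|\qquad\text{for }z\in P.$$
Put $T_z=T$ on $P$, and let $T_z$ be the identity elsewhere. By (T3), there is a quasiconformal homeomorphism $\psi$ of $\overline D$ whose Beltrami coefficient at almost every $z$ is that of the linear map $T_z^{-1}$. This means that
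$$D\psi(z)=c(z)R_zT_z^{-1},$$
where $R_z$ is a rotation and $c(z)=\sqrt{\det D\psi(z)}>0$.

The map $\tilde u=u\circ\psi^{-1}$ is a uniform limit of homeomorphisms, and its coordinates lie in $W^{1,2}(D)$. The chain rule gives $g_{\tilde u}(\psi(z))=\|s_z\circ T_z\|/c(z)$ almost everywhere. Changing variables, we obtain
$$\int_Dg_{\tilde u}^2=\int_D\|s_z\circ T_z\|^2\,dz<\int_D\|s_z\|^2\,dz=E(u).$$
Thus $\tilde u\in\mathcal M$ has smaller energy than $u$. This contradiction proves (5).

**The modulus inequality.** By Lemma 6, $u$ is a continuous monotone surjection. Let $\Gamma$ be a family of curves in $\overline D$, and let $\rho$ be admissible for $u\circ\Gamma$. If no such $\rho$ exists, there is nothing to prove. By (3), the function $(\rho\circ u)g_u$ is admissible for $\Gamma$ after a family of modulus zero is removed. By (5) and (4),
$$\operatorname{mod}\Gamma\le\int_D(\rho\circ u)^2g_u^2\le\frac4\pi\int_D\rho(u(z))^2J(s_z)\,dz\le\frac4\pi\int_X\rho^2\,d\mathcal H^2 .$$
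Taking the infimum over $\rho$ proves Theorem A when $\ell(\partial X)<\infty$, and with it the Meier–Wenger theorem. ∎

## 7. Boundaries of infinite length

Sections 5 and 6 used the assumption $\ell(\partial X)<\infty$ only through Proposition 4. The next lemma removes it.

**Lemma 7.** *Let $X$ be as in Theorem A and let $\varepsilon>0$. There are a cell $Y\subset X$ with $\ell(\partial Y)<\infty$ and a homeomorphism $\phi\colon Y\to X$ that moves each point by less than $\varepsilon$.*

*Proof.* We describe a trimming operation. Let $Z\subset X$ be a cell, and let $I_1,\dots,I_m\subset\partial Z$ be disjoint closed arcs of diameter less than $\varepsilon/2$. Choose disjoint closed half-disc neighbourhoods $H_i$ of the $I_i$ in $Z$, also of diameter less than $\varepsilon/2$. Give each of them topological coordinates in which
$$H_i=\{|z|\le3,\ \operatorname{Im}z\ge0\},\qquad H_i\cap\partial Z=[-3,3],\qquad I_i\subset(-1,1).$$

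By Lemma 1, the half-annulus $H_i\cap\{1\le|z|\le2\}$ contains a rectifiable arc from $[-2,-1]$ to $[1,2]$. A subarc $\beta_i$ joining these two intervals is a cross-cut of $H_i$. Let $H_i'$ be the resulting cell that contains the semicircle $|z|=3$. Choose a homeomorphism $H_i'\to H_i$ that fixes this semicircle pointwise.

Replacing every $H_i$ by $H_i'$ gives a cell $Z'$ and a homeomorphism $Z'\to Z$ that moves points by less than $\varepsilon/2$. The boundary of $Z'$ consists of the rectifiable arcs $\beta_i$ and $m$ disjoint closed arcs, one in each component of $\partial Z\setminus\bigcup_i I_i$.

Apply this operation to $Z=X$, choosing the $I_i$ so that the gaps between them also have diameter less than $\varepsilon/2$. Then apply it to $Z'$ and the $m$ remaining arcs of $\partial X$. The resulting cell $Y$ has rectifiable boundary, and $\phi$ is the composition of the two homeomorphisms. ∎

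Apply Proposition 4 to $Y$, obtaining $h$ and $g$. Then $g$ is a $3\varepsilon$-gradient of the homeomorphism $\phi\circ h\colon\overline D\to X$, and $\int_D g^2\le125\,\mathcal H^2(X)$. So Proposition 4 holds with no assumption on $\partial X$, and Section 6 proves Theorem A in general. ∎

## References

[AIM] K. Astala, T. Iwaniec, G. Martin, *Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane*, Princeton University Press, 2009.

[AK] L. Ambrosio, B. Kirchheim, Rectifiable sets in metric and Banach spaces, *Math. Ann.* 318 (2000), 527–555.

[B] K. Ball, An elementary introduction to modern convex geometry, in *Flavors of Geometry*, MSRI Publ. 31, Cambridge University Press, 1997, 1–58.

[BK] M. Bonk, B. Kleiner, Quasisymmetric parametrizations of two-dimensional metric spheres, *Invent. Math.* 150 (2002), 127–183.

[CR] P. Creutz, M. Romney, Triangulating metric surfaces, *Proc. London Math. Soc.* 125 (2022); arXiv:2102.06667.

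[HKST] J. Heinonen, P. Koskela, N. Shanmugalingam, J. Tyson, *Sobolev Spaces on Metric Measure Spaces*, Cambridge University Press, 2015.

[K] B. Kirchheim, Rectifiable metric spaces: local structure and regularity of the Hausdorff measure, *Proc. Amer. Math. Soc.* 121 (1994), 113–123.

[LNR] Y. Liokumovich, A. Nabutovsky, R. Rotman, Contracting the boundary of a Riemannian 2-disc, *Geom. Funct. Anal.* 25 (2015); arXiv:1205.5474.

[LW] A. Lytchak, S. Wenger, Area minimizing discs in metric spaces, *Arch. Ration. Mech. Anal.* 223 (2017), 1123–1182.

[MVW] D. Meier, N. Vikman, S. Wenger, Monotone Sobolev extensions in metric surfaces and applications to uniformization, arXiv:2510.26458.

[MW] D. Meier, S. Wenger, Quasiconformal almost parametrizations of metric surfaces, *J. Eur. Math. Soc.* 27 (2025), 5133–5154; arXiv:2106.01256. Numbering refers to the arXiv version.

[NR1] D. Ntalampekos, M. Romney, Polyhedral approximation of metric surfaces and applications to uniformization, *Duke Math. J.* 172 (2023); arXiv:2107.07422.

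[NR2] D. Ntalampekos, M. Romney, Polyhedral approximation and uniformization for non-length surfaces, *J. Eur. Math. Soc.* 28 (2026), 3755–3812.

[P] P. Papasoglu, Cheeger constants of surfaces and isoperimetric inequalities, *Trans. Amer. Math. Soc.* 361 (2009); arXiv:0706.4449.

[Ra] K. Rajala, Uniformization of two-dimensional metric surfaces, *Invent. Math.* 207 (2017), 1301–1375.

[Ro] M. Romney, Quasiconformal parametrization of metric surfaces with small dilatation, *Indiana Univ. Math. J.* 68 (2019); arXiv:1703.05891.
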